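# The minimum number of spanning trees of a regular graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 Alon asked for the smallest exponential growth rate $c(k)$ of the number of spanning trees of connected $k$-regular simple graphs. For $k\ge3$, the answer was known only when $k=3$ or $k=4$. We settle all remaining cases by proving that $c(k)=\big((k+1)^{k-2}(k-1)\big)^{1/(k+1)}$ for every $k\ge5$. We also determine the minimum number of spanning trees on $n$ vertices up to a factor depending only on $k$.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. Let $\tau(G)$ be the number of spanning trees of $G$. Let $\tau_k(n)$ be its minimum over connected $k$-regular graphs on $n$ vertices, where $n>k$ and $kn$ is even. Following a question of Sarnak, Alon [1] posed the problem of determining
$$c(k)=\liminf_{n\to\infty}\tau_k(n)^{1/n}\qquad(k\ge3).$$

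### Previous results

McKay [3] solved the corresponding maximum problem. For the minimum, the following was known.

* Alon [1] proved $k-O\big(k(\log\log k)^2/\log k\big)\le c(k)\le\big((k+1)^{k-2}(k-1)\big)^{1/(k+1)}$.
* Kostochka [2] improved the lower bound to $k-O(\log^2k)$ and proved $c(3)=2^{3/4}$.
* Sereni and Yilma [5] proved $c(4)=75^{1/5}$.

The multigraph version is solved in [4]. For simple graphs, Xu and Xu [7] record in 2026 that the problem is open for $k\ge5$.

### New results

Throughout, $k\ge5$ and $N=k+1$. Let $K^-$ be $K_N$ with one edge deleted, and put
$$T=\tau(K^-)=(k+1)^{k-2}(k-1).$$

**Theorem 1.** *Every connected $k$-regular graph $G$ on $n$ vertices satisfies*
$$\tau(G)\ge\frac{k+1}{k-1}\,T^{n/(k+1)}.$$
*Moreover, as $n\to\infty$,*
$$\tau_k(n)=\begin{cases}\Theta_k\big(T^{n/(k+1)}\big)&k\text{ odd},\\ \Theta_k\big(n\,T^{n/(k+1)}\big)&k\text{ even}.\end{cases}$$
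*In particular, $c(k)=\big((k+1)^{k-2}(k-1)\big)^{1/(k+1)}$.*

Together with [2, 5], this solves Alon's problem for every $k\ge3$.

We deduce Theorem 1 from a sharp inequality for graphs of bounded degree. For a connected graph $H$, let $\mu(H)=|E(H)|-|V(H)|+1$. Call $H$ *admissible* if it is connected, has maximum degree at most $k$, and is not $k$-regular. Put
$$\beta=T^{1/\mu(K^-)}=T^{2/(N(k-2))}.$$

**Theorem 2.** *Every admissible graph $H$ satisfies $\tau(H)\ge\beta^{\mu(H)}$. Equality holds if and only if every block with at least one edge is $K_2$ or $K^-$.*

The inequalities of [2, 5] for $k=3,4$ have this form when rewritten in terms of $\mu$.

### Method

The approach comes from the work of Xu, Dong and Xu [6] on the Merino–Welsh inequality for chordal graphs. They build a graph in steps and bound each change in $\tau$ by a Rayleigh comparison with a complete graph. They use a threshold on effective conductance to decide when a step preserves the inductive inequality.

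We adapt these two devices from upper bounds to lower bounds. An edge whose ends have small effective conductance can be deleted inductively. If there is no such edge, we ground the vertices one at a time and compare each step with the corresponding step in $K_N$ (Sections 3 and 4). This leaves only graphs with at most $2k+1$ vertices, which we treat by a standard trace expansion (Section 5).

The numerical estimates below are evaluations of explicit elementary expressions. No enumeration of graphs is used.

## 2. Effective conductance

For a connected graph $H$, a nonempty set $S\subset V(H)$ and $v\notin S$, put
$$C_H(v,S)=\min\Big\{\sum_{xy\in E(H)}(f(x)-f(y))^2:\ f(v)=1,\ f|_S=0\Big\}.$$
The sum is the *energy* of $f$. We use the series and parallel laws and three standard facts.

**(E1)** $C_H(v,S)$ does not decrease when $H$ or $S$ is enlarged.

**(E2)** If $e=xy$ is not a bridge, then
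$$\frac{\tau(H)}{\tau(H-e)}=1+\frac1{C_{H-e}(x,y)}=\frac{C_H(x,y)}{C_H(x,y)-1}.$$

**(E3)** For every ordering $v_1,\dots,v_n$ of the vertices,
$$\tau(H)=\prod_{i=2}^nC_H(v_i,\{v_1,\dots,v_{i-1}\}).$$

To see (E3), let $L_U$ be the principal submatrix of the Laplacian on $U=V(H)\setminus S$. The Schur complement formula gives $C_H(v,S)=\det L_U/\det L_{U\setminus\{v\}}$. The product telescopes, and the matrix-tree theorem applies.

## 3. Comparison with a complete graph

For $1\le j\le N$ define
$$\theta_j=\int_0^\infty\frac{dt}{(t+j)(t+N)},\qquad\text{so that}\qquad (N-j)\theta_j=\log\frac Nj.$$
For $1\le j\le k$ put
$$\Delta_j=\theta_j-\theta_{j+1},\qquad w_j=\log N-\theta_j,\qquad \xi_j=\frac j{j+1}.$$
Both $\theta_j$ and $\Delta_j$ are positive and decreasing in $j$. Direct substitution gives
$$w_j=\log j+(k-j)\theta_j,\qquad \log(N\xi_j)=w_j-(k-j)\Delta_j.\tag{1}$$
For $h\le i$ we also have
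$$\Delta_h-\Delta_i=\int_0^\infty\Big(\frac1{(t+h)(t+h+1)}-\frac1{(t+i)(t+i+1)}\Big)\frac{dt}{t+N}\le\frac1N\log\frac{\xi_i}{\xi_h}.\tag{2}$$

Fix $\varepsilon>0$, to be chosen in Section 4, and set
$$\alpha=\theta_1-\varepsilon,\qquad w_0=w_1-\alpha.$$

Let $H$ be a connected graph with $n$ vertices and maximum degree at most $k$. Write
$$\mu=\mu(H),\qquad \delta_v=k-\deg v,\qquad X=(k-1)(n-1)-2\mu.$$
Given a nonempty set $S$, the *level* $j(u)$ of a vertex $u\notin S$ is its number of neighbours in $S$. A vertex outside $S$ is *active* if its level is positive. Define
$$W(S)=\sum_{u\notin S}\big(w_{j(u)}-\alpha\delta_u\big).$$

A *move* adds an active vertex $v$ to $S$. Its *gain* is
$$g=\log C_H(v,S)+W(S\cup\{v\})-W(S).$$
Clearly $W(V(H))=0$. Since $w_1=(k-1)\theta_1$, every single vertex $o$ satisfies
$$W(\{o\})=(n-1)(w_1-N\alpha)+2\alpha|E(H)|=2\theta_1\mu+\varepsilon X.$$
By (E3), any sequence of moves from $\{o\}$ to $V(H)$ therefore satisfies
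$$\log\tau(H)=2\theta_1\mu+\varepsilon X+\sum g.\tag{3}$$

Suppose that $v$ has level $j$ and has $p$ active neighbours, of levels $i_1,\dots,i_p$. Put $C=C_H(v,S)$ and $z=k-j-p$. Thus $z$ is $\delta_v$ plus the number of neighbours of level zero. Then
$$g=\log C+\sum_{\nu=1}^p\Delta_{i_\nu}+z\alpha-w_j.\tag{4}$$

**Lemma 3.**

(a) *Suppose that integers $1\le h_\nu\le i_\nu$ are such that $Q=j+\sum_\nu\xi_{h_\nu}$ satisfies $Q\le N\xi_{h_\nu}$ for every $\nu$. Then*
$$\log C+\sum_\nu\Delta_{i_\nu}\ge\log Q+\sum_\nu\Delta_{h_\nu}.$$

(b) *If $i_\nu\ge j$ for every $\nu$, then*
$$g\ge z(\alpha-\Delta_j-\theta_{j+p+1})\ge z(\alpha-\theta_j).$$

*Proof.* Keep only the edges from $v$ to $S$, from $v$ to its active neighbours, and from those neighbours to $S$. By (E1), $C\ge j+\sum_\nu\xi_{i_\nu}$. Concavity of the logarithm and (2) give
$$\log\frac CQ\ge\sum_\nu\frac{\xi_{h_\nu}}Q\log\frac{\xi_{i_\nu}}{\xi_{h_\nu}}\ge\frac1N\sum_\nu\log\frac{\xi_{i_\nu}}{\xi_{h_\nu}}\ge\sum_\nu(\Delta_{h_\nu}-\Delta_{i_\nu}).$$
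This proves (a).

For (b), take every $h_\nu=j$. Then $Q=(N-z)\xi_j$ and $N-z=j+p+1$, so (1) gives
$$\log Q=w_j-(k-j)\Delta_j-z\theta_{j+p+1}.$$
Apply (a) in (4). The last inequality follows from $\theta_{j+p+1}\le\theta_{j+1}$. ∎

## 4. Graphs in which every edge has large conductance

Choose $\varepsilon$ and a threshold $c_*$ as follows.

| $k$ | 5 | 6 | 7 | 8 | $\ge9$ |
|---|---|---|---|---|---|
| $\varepsilon$ | 0.088 | 0.078 | 0.068 | 0.060 | $\theta_1-\theta_2$ |
| $c_*$ | 1.88 | 2.04 | 2.04 | 2.04 | 2.46 |

For the rest of the paper, put
$$\lambda=\log N-1,\qquad \ell=\log\frac{k+1}{k-1},\qquad \kappa=\frac{\log(k-1)}{k-2}.$$
Then $k\ell>2$ and $\log\beta=2(\log N+\kappa)/N$.

**Lemma 4.** *We have*
$$c_*<\frac\beta{\beta-1},\qquad \log\beta-2\theta_1<\frac{N\varepsilon}{k(k-2)}.$$

*Proof.* The number $\beta$ decreases with $k$. For $k=5,6,9$, the ratio $\beta/(\beta-1)$ exceeds $1.893$, $2.045$, $2.466$, respectively. This proves the first inequality.

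For the second, note that
$$\frac{k(k-2)}N(\log\beta-2\theta_1)=\frac{2(2\log N-k\ell)}{N^2}<\frac{4\lambda}{N^2}.$$
For $k=5,6,7,8$, the right side is less than $0.08798$, $0.07722$, $0.06747$, $0.05913$, respectively, and hence less than $\varepsilon$.

For $k\ge9$ we have $(k-1)\varepsilon=\log2-\theta_1>0.43$. The tangent to the logarithm at $10$ gives $\lambda\le(N+3.1)/10$. Hence
$$(k-1)\frac{4\lambda}{N^2}\le0.4\Big(1+\frac{1.1}N-\frac{6.2}{N^2}\Big)<0.42.\qquad∎$$

**Proposition 5.** *Let $H$ be connected, with maximum degree at most $k$. If $C_H(x,y)\ge c_*$ for every edge $xy$, then*
$$\log\tau(H)\ge2\theta_1\mu+\varepsilon X.$$

*Proof.* By (3), it suffices to find, for each nonempty proper subset $S$, either one move or two consecutive moves with nonnegative total gain.

Choose an active vertex $v$ of **minimum** level $j$, so that Lemma 3(b) applies. By (E1), $C=C_H(v,S)\ge c_*$. When $j=1$, formula (4) becomes
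$$g=\log C+\sum_\nu\Delta_{i_\nu}-p\alpha-(k-1)\varepsilon.\tag{5}$$

**The case $k\ge9$.** Here $\alpha=\theta_2$. If $j\ge2$, Lemma 3(b) gives $g\ge0$.

If $j=1$ and $p\le2$, use (5), $(k-1)\varepsilon=\log2-\theta_1$ and $\theta_2\le(\log5)/8$ to obtain
$$g\ge\log1.23+\theta_1-2\theta_2\ge\log1.23-\tfrac18\log5>0.$$

If $j=1$ and $p\ge3$, Lemma 3(b) gives $g\ge zI_N$, where
$$I_N=2\theta_2-\theta_1-\theta_5=\int_0^\infty\frac{2(t-1)\,dt}{(t+1)(t+2)(t+5)(t+N)}.$$
Since $(t+6)/(t+N)$ increases with $t$,
$$\frac{t-1}{t+N}\ge\frac7{N+1}\cdot\frac{t-1}{t+6}\qquad(t\ge0).$$
Thus $I_N\ge7I_6/(N+1)$. Finally, $I_6=\frac12\log3-\frac15\log6-\log\frac65>0.008$.

**The case $5\le k\le8$.** To five decimal places, the constants are as follows.

| $k$ | $\theta_1$ | $\theta_2$ | $\theta_3$ | $\theta_4$ | $\theta_5$ |
|---|---|---|---|---|---|
| 5 | .35835 | .27465 | .23105 | .20273 | .18232 |
| 6 | .32432 | .25055 | .21182 | .18654 | .16824 |
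| 7 | .29706 | .23105 | .19617 | .17329 | .15667 |
| 8 | .27465 | .21487 | .18310 | .16219 | .14695 |

Put $E=2\alpha+(k-1)\varepsilon$. The next table gives positive lower bounds for seven quantities.

| Quantity | $k=5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|
| $\sigma_1=\alpha-\Delta_2-\theta_4$ | .024 | .021 | .020 | .020 |
| $\sigma_2=\log1.02-(k-2)(\theta_2-\alpha)$ | .006 | .002 | .009 | .018 |
| $\sigma_3=\alpha-\Delta_1-\theta_5$ | .004 | .004 | .006 | .007 |
| $\sigma_4=\log c_*-\alpha-(k-1)\varepsilon$ | .008 | .076 | .075 | .078 |
| $\sigma_5=\log\frac{13}6+\Delta_1+\Delta_2-E$ | .007 | .003 | .007 | .015 |
| $\sigma_6=\log2.1+2\Delta_1-E$ | .016 | .006 | .007 | .012 |
| $\sigma_7=\log2+2\Delta_1-E+(k-3)\sigma_1$ | .015 | .021 | .042 | .066 |

*Level $j\ge3$.* Since $\sigma_1>0$, we have $\alpha>\Delta_3+\theta_4=\theta_3$. Lemma 3(b) gives $g\ge0$.

*Level $j=2$.* If $p\ge1$, Lemma 3(b) gives $g\ge z\sigma_1\ge0$. If $p=0$, then (1) and (4) give $g\ge\sigma_2$, provided that $C\ge2.04$. For $k\ge6$ this holds because $C\ge c_*$.

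For $k=5$, let $s,s'$ be the neighbours of $v$ in $S$, and let $f\ge0$ be the minimiser defining $C$. The total current entering $S$ is $C$, and the edge $vs'$ carries current $1$. Hence $\sum_{u\sim s}f(u)\le C-1$.

Change the value of $f$ at $s$ to $-1/4$. The new function has energy at most $C+(C-1)/2+5/16$, and its values at $v$ and $s$ differ by $5/4$. Therefore
$$\frac{25}{16}\cdot1.88\le\frac{25}{16}C_H(v,s)\le\frac32C-\frac3{16}.$$
This gives $C\ge25/12>2.04$, as required.

*Level $j=1$.* If $p\ge3$, Lemma 3(b) gives $g\ge z\sigma_3\ge0$. If $p\le1$, then (5) gives $g\ge\sigma_4$. If $p=2$ and some active neighbour has level at least two, Lemma 3(a) with $(h_1,h_2)=(1,2)$ and $Q=13/6$ gives $g\ge\sigma_5$.

We are free to choose any vertex of level one. We may therefore assume that every such vertex has exactly two active neighbours, both of level one. Let $u,u'$ be the active neighbours of $v$. There are three possibilities.

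1. *The vertex $u$ has an active neighbour $y\notin\{v,u'\}$.* Keep the edges $vu,vu',uy$ and the edges from $v,u,u',y$ to $S$. This shows that $C\ge1+\frac12+\frac35=2.1$, so $g\ge\sigma_6$.

2. *The vertices $u,v$ have a common neighbour $y\notin S\cup\{u'\}$.* Keep the edges $vu,vu',vy,yu$ and the edges from $v,u,u'$ to $S$. Again $C\ge1+\frac12+\frac35$, so $g\ge\sigma_6$.

3. *Neither holds.* Then $v,u,u'$ form a triangle. First move $v$. Since $C\ge2$, the gain is at least $\log2+2\Delta_1-E$. Now $u$ has level two, and its only active neighbour is $u'$, also of level two. By Lemma 3(b), moving $u$ gains at least $(k-3)\sigma_1$. The total gain is at least $\sigma_7$.

This covers all cases. ∎

By Lemma 4, every graph satisfying the hypotheses of Proposition 5 and having $\mu>0$ satisfies
$$\log\frac{\tau(H)}{\beta^\mu}>\varepsilon\Big(X-\frac{N\mu}{k(k-2)}\Big).\tag{6}$$

## 5. Proof of Theorem 2

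The function $\tau$ is multiplicative over blocks, and $\mu$ is additive. So equality holds for the graphs listed in the theorem. Also, every connected subgraph of an admissible graph is admissible.

Suppose that $H$ is a counterexample with the fewest edges. Then $H$ is $2$-connected, $H\ne K^-$, and $\tau(H)\le\beta^\mu$.

For every edge $e=xy$, minimality gives $\tau(H-e)\ge\beta^{\mu-1}$. By (E2) and Lemma 4,
$$C_H(x,y)\ge\frac\beta{\beta-1}>c_*.$$
Hence (6) applies and gives $k(k-2)X<N\mu$.

### 5.1. The counterexample is small

Put $r=n-N$ and $D=\sum_v\delta_v\ge1$. Then $2\mu=(k-2)n+2-D$ and $X=r+D$. The preceding inequality becomes
$$(k-1)r+2kD<N^2+\frac{N(2-D)}{k-2}.\tag{7}$$
If $D\ge2$, this gives $(k-1)(r+2D)<N^2-4=(k-1)(k+3)$. Thus
$$r+2D\le N+1\qquad\text{if }D\ge2.\tag{8}$$

We claim that $r\ge0$. Otherwise $3\le n\le k$ and $D\ge n(N-n)\ge3$. Then
$$r+2D\ge(2n-1)(N-n)\ge\min\{5(k-2),\,2k-1\}>N+1,$$
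contrary to (8).

If $D=1$, then $k$ and $n$ are odd, and so is $r$. By (7), $(k-1)r<k^2+3\le(k-1)(k+2)$. Therefore
$$1\le r\le k\qquad\text{if }D=1.\tag{9}$$

### 5.2. A spectral bound

Let $L$ be the Laplacian of $H$, and write its nonzero eigenvalues as $N(1-q_i)$, $1\le i\le n-1$. The traces of $NI-L$ and of its square give
$$N\sum_iq_i=r+D,\qquad N\sum_iq_i^2=Y:=r+\frac1N\sum_v\delta_v(\delta_v+1).\tag{10}$$

Let $\bar A$ be the adjacency matrix of the complement of $H$. On the space orthogonal to the all-one vector $\mathbf1$, the matrix $NI-L$ acts as $\operatorname{diag}(\delta)-\bar A$. Hence $|q_i|\le\rho/N$, where $\rho$ is the spectral radius of the nonnegative matrix $B=\operatorname{diag}(\delta)+\bar A$.

We have $B\mathbf1=r\mathbf1+2\delta$ and
$$(B\delta)_v\le\delta_v^2+D-\delta_v\le(D-1)\delta_v+D.$$
Let $y$ be a nonnegative eigenvector for $\rho$ whose entries sum to one. Taking inner products with $y$ gives $\rho-r=2\langle y,\delta\rangle$ and $(\rho-D+1)\langle y,\delta\rangle\le D$. Thus
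$$(\rho-r)(\rho-D+1)\le2D.\tag{11}$$

Define $\psi(q)=\sum_{i\ge0}q^i/(i+2)$ for $|q|<1$, so that $-\log(1-q)=q+q^2\psi(q)$. The function $\psi$ is increasing and convex on $[0,1)$, and $\psi(q)\le\psi(|q|)$.

Suppose that $\rho<N$, as will be the case below. The matrix-tree theorem, (10) and $\log n\le\log N+r/N$ give
$$N\log\tau(H)\ge N(N+r-2)\log N-2r-D-Y\psi(\rho/N).$$
Since $\log T=(N-2)\log N-\ell$, we also have
$$N\mu\log\beta=(N+r)\big((N-2)\log N-\ell\big)+(2-D)(\log N+\kappa).$$
Put $a=\lambda+\kappa$. Subtracting, and using $N\ell-2>\ell$, we obtain
$$N\log\frac{\tau(H)}{\beta^\mu}\ge\Phi:=r(2\lambda+\ell)+(D-2)a+\ell-Y\psi(\rho/N).\tag{12}$$

It remains to show that $\rho<N$ and $\Phi>0$. We use the following elementary bounds, valid for $k\ge5$:
$$\lambda>0.79,\quad \kappa<0.47,\quad a>1,\quad \lambda+\ell>1,\quad \lambda+2\ell>1.6.$$
The last two follow from $N^2/(N-2)\ge9$ and $N^3/(N-2)^2\ge13.5$. We also use
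$$\psi(\tfrac13)<0.65,\quad \psi(\tfrac23)<1,\quad \psi\big(1-\tfrac1N\big)<\lambda+0.59,\quad \psi\big(1-\tfrac5{8N}\big)<\lambda+0.911.\tag{13}$$
The power series shows that $\psi(q)+\log(1-q)$ is decreasing on $[0,1)$. So the last two bounds in (13) need only be checked at $N=6$. There $\psi(5/6)<1.3802$, $\psi(43/48)<1.7021$ and $\lambda>0.7917$.

### 5.3. The remaining cases

**Case 1: $r=0$.** The complement has $D/2$ edges, so $\delta_v\le D/2$. Since $H\ne K^-$, we have $D\ge4$, and (8) gives $N\ge2D-1$.

The row sums of $B$ show that $\rho\le D<2N/3$. Also $Y\le D(D/2+1)/N\le D/2\le D-2$. Hence $\Phi\ge(D-2)(a-1)+\ell>0$.

**Case 2: $r\ge1$ and $D\ge2$.** By (8), the point $(r,D)$ lies in the triangle with vertices
$$(1,2),\qquad(1,N/2),\qquad(k-2,2).$$
On this triangle $r+D\le k$. Since $r\ge1$, (11) gives $\rho\le r+D$. Since $N\ge\max\{6,2D\}$, we have $Y\le r+D(D+1)/N\le r+D-1$. Therefore
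$$\Phi\ge F(r,D):=r(2\lambda+\ell)+(D-2)a+\ell-(r+D-1)\,\psi\Big(\frac{r+D}N\Big).$$

A product of nonnegative increasing convex functions of one variable is convex. Thus $F$ is concave, and it suffices to check the three vertices.

At the two vertices with $r=1$, the argument of $\psi$ is at most $2/3$. Hence
$$F\ge2(\lambda+\ell)+(D-2)a-D>0.$$
At the third vertex, (13) and $(k-1)\ell>1.6$ give
$$F\ge(k-3)(\lambda-0.59)+(k-1)\ell-1.18>0.$$

**Case 3: $D=1$.** By (9) and (11), we have $1\le r\le k$ and
$$\rho\le R(r):=\tfrac12\big(r+\sqrt{r^2+8}\big)\le R(k)\le N-\tfrac58.$$
Also $Y\le r+\frac13$. Therefore
$$\Phi\ge F_1(r):=r(2\lambda+\ell)-a+\ell-\big(r+\tfrac13\big)\psi\big(R(r)/N\big).$$
Since $R$ is increasing and convex, $F_1$ is concave on $[1,k]$. At the endpoints, (13) gives
$$F_1(1)\ge\lambda+2\ell-\kappa-\tfrac43\psi(\tfrac13)>1.6-0.47-0.87>0$$
and
$$F_1(k)\ge\big(k-\tfrac43\big)(\lambda-0.911)-\tfrac53(0.911)+N\ell-\kappa.$$
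For $k\ge6$ we have $\lambda>0.911$, so the last expression exceeds $-1.519+2-0.47>0$. For $k=5$ it exceeds
$$-0.4373-1.5184+2.4327-0.4621>0.$$

In every case, (12) gives $\tau(H)>\beta^\mu$. This contradiction proves Theorem 2. ∎

## 6. Stability

To obtain the extra factor $n$ for even $k$, we strengthen Theorem 2. Let $m^*(H)$ be the number of edges of $H$ lying in blocks other than $K_2$ and $K^-$.

**Lemma 6.** *Let $G$ be connected and bridgeless, with maximum degree at most $k$. If $e\in E(G)$ and $G-e$ has $b$ bridges, then*
$$\tau(G)\ge(b+1)\tau(G-e),\qquad |E(G)|\le m^*(G-e)+N^2(b+1).$$

*Proof.* Every bridge of $G-e$ separates the ends of $e$. So the effective resistance between them in $G-e$ is at least $b$, and (E2) gives the first inequality.

All degrees in $K^-$ are at least $k-1$. Hence a block isomorphic to $K^-$ shares no vertex with another $2$-connected block. Deleting the bridges of $G-e$ leaves $b+1$ components, so there are at most $b+1$ such blocks. These blocks, the bridges and $e$ account for at most $\binom N2(b+1)$ edges. ∎

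**Proposition 7.** *There is $\zeta=\zeta(k)>0$ such that every admissible graph satisfies*
$$\tau(H)\ge\big(1+\zeta m^*(H)\big)\beta^{\mu(H)}.$$

*Proof.* Let $\mathcal H$ be the family of $2$-connected admissible graphs, other than $K^-$, in which $C_H(x,y)\ge c_*$ for every edge $xy$. By Theorem 2, $\tau(H)/\beta^\mu>1$ on $\mathcal H$. Since $X\ge n-N$ and $\mu\le(k-2)n/2+1$, inequality (6) also gives
$$\log\frac{\tau(H)}{\beta^\mu}\ge\varepsilon\frac{k-1}{2k}\,n-O_k(1)\qquad(H\in\mathcal H).$$
There are finitely many graphs of each order, and $m^*(H)\le kn/2$. So the assertion holds throughout $\mathcal H$ for all sufficiently small $\zeta>0$.

Put $\beta'=c_*/(c_*-1)$, which exceeds $\beta$ by Lemma 4. Decrease $\zeta$ so that $\beta\zeta N^2\le1-\beta/\beta'$. Then, for every $b\ge0$,
$$\max\{\beta',b+1\}\ge\beta+\Big(1-\frac\beta{\beta'}\Big)(b+1)\ge\beta\big(1+\zeta N^2(b+1)\big).\tag{14}$$

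Now induct on the number of edges. The assertion passes from blocks to the whole graph, so we may assume that $H$ is $2$-connected, $H\ne K^-$ and $H\notin\mathcal H$. Then some edge $e=xy$ has $C_H(x,y)<c_*$, and (E2) gives $\tau(H)>\beta'\tau(H-e)$.

Let $b$ be the number of bridges of $H-e$. Lemma 6, (14) and induction yield
$$\frac{\tau(H)}{\beta^\mu}\ge\big(1+\zeta N^2(b+1)\big)\big(1+\zeta m^*(H-e)\big)\ge1+\zeta|E(H)|.\qquad∎$$

## 7. Proof of Theorem 1

**Lower bounds.** Let $G$ be connected and $k$-regular on $n$ vertices, and let $e=xy$ lie on a cycle. Then $G-e$ is admissible and $\mu(G-e)=(k-2)n/2$. Hence $\beta^{\mu(G-e)}=T^{n/N}$.

The function equal to $1$ at $x$, $0$ at $y$ and $1/2$ elsewhere shows that $C_{G-e}(x,y)\le(k-1)/2$. By (E2) and Theorem 2,
$$\tau(G)\ge\frac{k+1}{k-1}\,T^{n/N}.$$

If $k$ is even, then $G$ is bridgeless. Let $b$ be the number of bridges of $G-e$. Lemma 6 and Proposition 7 give
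$$\frac{\tau(G)}{T^{n/N}}\ge(b+1)\big(1+\zeta m^*(G-e)\big)\ge\min\{\zeta,N^{-2}\}\,\frac{kn}2.$$

**Upper bounds.** We use chains of copies of $K^-$, following Alon [1]. For large $n$ with $kn$ even, write $n=n_0+tN$ with $2k+4\le n_0<2k+4+N$. Choose a connected $k$-regular graph $G_0$ on $n_0$ vertices, and an edge $e$, as follows.

* If $k$ is even, take the circulant graph with distances $1,\dots,k/2$, and let $e$ be any edge.
* If $k$ is odd, write $n_0$ as a sum of two odd integers, each at least $k+2$. For each summand $s$, take the circulant graph on $\mathbb Z_s$ with distances $1,\dots,(k-1)/2$. Add the edges $\{i,i+(s-1)/2\}$ for $1\le i\le(s-1)/2$. Exactly one vertex of each piece now has degree $k-1$. Join these two vertices by a bridge $e$.

Replace $e$ by a chain of $t$ copies of $K^-$. The copies are linked to each other and to the ends of $e$ by $t+1$ edges, attached at their vertices of degree $k-1$. The resulting graph $G$ is connected and $k$-regular, and has $n$ vertices.

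If $k$ is odd, all the linking edges are bridges, so
$$\tau(G)=\tau(G_0)T^t=O_k(T^{n/N}).$$

If $k$ is even, deleting one linking edge leaves a connected graph with $\tau(G_0-e)T^t$ spanning trees. Effective resistances in that graph are at most $n-1$, so (E2) gives
$$\tau(G)\le n\,\tau(G_0-e)T^t=O_k(nT^{n/N}).$$

These bounds match the lower bounds. Taking $n$th roots gives $c(k)=T^{1/N}$. ∎
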